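# The number of Hurwitz classes of factorizations of a 3-braid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Degtyarev constructed 3-braids with roughly $4^r$ Hurwitz classes of simple factorizations of length $r$. We show that the number of classes is unbounded for every fixed $r\ge6$ and bounded for $r\le5$. More precisely, its maximum over braids of word length at most $n$ has exact order $n^{\lfloor r/6\rfloor}$. For every $r\ge7$ we also construct arbitrarily large families that remain inequivalent under global conjugation and have the same product, monodromy group, fundamental group and transcendental lattice.

## 1. Introduction

A *factorization* of $\beta\in B_3$ is a tuple $F=(t_1,\dots,t_r)$ of conjugates of $\sigma_1$ with $t_1\cdots t_r=\beta$. Its length $r$ is the exponent sum of $\beta$. Two factorizations are *equivalent*, written $F\sim F'$, if they are related by Hurwitz moves $(a,b)\mapsto(aba^{-1},a)$ on adjacent entries and their inverses. They are *weakly equivalent* if global conjugation is also allowed.

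### Known results

Degtyarev [D] constructed $\frac{5r-6}{r}\mathrm{Cat}(r-2)$ inequivalent factorizations of length $r$ of one braid, forming $4^{r-o(r)}$ weak classes. They have the same transcendental lattice and fundamental group, and are distinguished by their monodromy groups $\langle t_1,\dots,t_r\rangle$.

For $r=2$ there are at most two classes (Degtyarev–Salepci [DS]; see also [O1]). Auroux [A] found four weak classes with $r=3$.

Orevkov [O1] proved that each 3-braid has finitely many classes and that a positive 3-braid has only one. His description of representatives gives the bound $O(n^r)$ for braids of word length $n$. In [O2] he gave a criterion for equivalence. In $B_4$, finiteness fails (Baykur–Van Horn-Morris [BV]).

I know of no earlier result deciding, for any fixed $r\ge3$, whether the number of classes in $B_3$ is bounded.

### New results

Let $H_r(n)$ be the largest number of classes of factorizations of a 3-braid with exponent sum $r$ and word length at most $n$. Define $H_r^w(n)$ in the same way for weak classes.

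**Theorem A.** *Fix $r\ge1$. As $n\to\infty$,*
$$H_r(n)\asymp n^{\lfloor r/6\rfloor}.$$
*The same holds for $H_r^w(n)$ if $r\ne6$, whereas $H_6^w(n)$ is bounded.*

Thus six is the least length at which the number of classes is unbounded, and seven is the least such length for weak classes.

Put $\Delta=\sigma_1\sigma_2\sigma_1$, $u=\sigma_1\sigma_2^{-1}$ and $D_j=u^j(\sigma_1,\sigma_2,\sigma_1)u^{-j}$.

**Theorem B.**

1. *If $\gcd(m,30)=1$, the $m$ mutually conjugate factorizations $E_i=(D_{i+m},D_i)$, $0\le i<m$, of $u^{2m}\Delta^2$ are pairwise inequivalent.*
2. *For $r\ge7$ and $m\ge1$, some braid of word length $O_r(m)$ has at least $3^{-r^2}m^{\lfloor r/6\rfloor}$ factorizations of length $r$ with pairwise non-isometric, positive definite transcendental lattices.*
3. *For $r\ge7$ and every $N$, some braid has $N$ pairwise weakly inequivalent factorizations of length $r$ with isometric transcendental lattices.*

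*All these factorizations have monodromy group $B_3$, and hence fundamental group $\mathbb Z$.*

Parts 1 and 3 replace the exponential counts in the main theorems of [D] by unbounded ones, and also make the monodromy groups equal. Part 2 shows that the product and the monodromy group do not determine the lattice, even up to boundedly many choices; compare the first problem in [D, §7.2].

The examples come from partial conjugation (see [A, BV]) by a root of a subproduct. For free groups this is the "fractional Dehn twist" of Bestvina–Feighn [BF]. The upper bound uses cancellation diagrams, as in [BF, O1].

Throughout, implied constants depend only on $r$.

## 2. Preliminaries

### The modular group and its tree

Write $\langle x,y\rangle=\det(x,y)$, and put $T_vx=x+\langle v,x\rangle v$ for primitive $v\in\mathbb Z^2$. Map $B_3$ to $SL_2(\mathbb Z)$ by
$$\sigma_1\mapsto A=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad \sigma_2\mapsto B=\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$
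Then
$$\Delta\mapsto J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad u\mapsto U=\begin{pmatrix}2&1\\1&1\end{pmatrix}.$$

The conjugates of $\sigma_1$ correspond bijectively to the matrices $T_v$ and to their images in $\Gamma=PSL_2(\mathbb Z)=B_3/\langle\Delta^2\rangle$. We call all of these *twists*. A braid is determined by its image in $\Gamma$ and its exponent sum, so factorizations of a given length may be studied in any of the three groups. On $\Gamma$ the exponent sum is defined modulo 6, and it equals 3 on involutions.

Let $\mathcal T$ be the trivalent tree dual to the Farey tessellation. The group $\Gamma$ acts simply transitively on its *darts* (oriented edges), preserving left and right turns. An element $g$ of infinite order translates along an axis by a length $\|g\|$. For elements of finite order put $\|g\|=0$. Only finitely many conjugacy classes have $\|g\|$ below a given bound. Twists have translation length 1, and each dart lies on the oriented axis of exactly one twist.

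A matrix $g$ is *hyperbolic* if $|\operatorname{tr}g|>2$. Up to sign, it is then conjugate to a positive word of length $\|g\|$ in $A$ and $B^{-1}$ containing both letters.

### The lattice

For $F=(T_{v_1},\dots,T_{v_r})$, let $V=\mathbb Z^r$ with basis $\varepsilon_i$. Define $\chi:V\to\mathbb Z^2$ by $\chi\varepsilon_i=v_i$, and put
$$S(x,y)=\sum_ix_iy_i-\sum_{i<j}x_iy_j\langle v_i,v_j\rangle,\qquad q(x)=S(x,x).$$
The form $S$ is unimodular, and $S(x,y)-S(y,x)=-\langle\chi x,\chi y\rangle$. Hence $S$ is symmetric on $\Lambda(F)=\ker\chi$.

A Hurwitz move amounts to the change of basis
$$(\varepsilon_i,\varepsilon_{i+1})\mapsto(\varepsilon_{i+1}+\langle v_i,v_{i+1}\rangle\varepsilon_i,\ \varepsilon_i).$$
Thus $(V,S,\chi)$ is an invariant of equivalence, and $\Lambda(F)$ is an invariant of weak equivalence. Modulo its radical, $\Lambda(F)$ is the transcendental lattice of [D, §7.1]. To see this, replace each vector $x_i$ there by $\langle v_i,x_i\rangle$ and reverse the order of the factors.

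For a concatenation of two factorizations,
$$q(x',x'')=q(x')+q(x'')-\langle\chi x',\chi x''\rangle. \tag{1}$$
The last term vanishes on $\Lambda$, where $\chi x'=-\chi x''$.

**Lemma 1.** *Suppose that the product $g\in SL_2(\mathbb Z)$ of $F$ has trace different from 2, and put*
$$Q_g(Y)=\frac{\langle Y,gY\rangle}{\operatorname{tr}g-2}.$$
*Then $\Lambda$ is nondegenerate, and the $S$-orthogonal projection $\pi:V_{\mathbb R}\to\Lambda_{\mathbb R}$ satisfies*
$$q(x)=q(\pi x)+Q_g(\chi x). \tag{2}$$
*If $\chi$ is onto, then $\chi x\mapsto\pi x$ defines an isomorphism $\mathbb Z^2/(g-1)\mathbb Z^2\cong\Lambda^*/\Lambda$, and the discriminant bilinear form of $\Lambda$ depends only on $g$.*

*Proof.* Given $y\in\mathbb R^2$, put $y_r=y$ and $y_{i-1}=T_{v_i}y_i$, and let $\tau y=\sum\langle v_i,y_i\rangle\varepsilon_i$. Telescoping gives
$$\chi\tau y=(g-1)y,\qquad S(\varepsilon_i,\tau y)=\langle v_i,y_i\rangle-\langle v_i,y_i-y\rangle=\langle v_i,y\rangle.$$
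So $S(x,\tau y)=\langle\chi x,y\rangle$, and $V_{\mathbb R}=\Lambda_{\mathbb R}\oplus\tau\mathbb R^2$ is an orthogonal sum. In particular, $\Lambda$ is nondegenerate.

We have $\pi x=x-\tau y$ with $y=(g-1)^{-1}\chi x$. Since $q(\tau y)=\langle gy,y\rangle=Q_g((g-1)y)$, formula (2) follows.

As $S$ is unimodular and $\Lambda$ is primitive, $\pi V=\Lambda^*$. If $\chi$ is onto, the conditions $\pi x\in\Lambda$, $\tau y\in V$ and $y\in\mathbb Z^2$ are equivalent. Finally, $S(\pi x,\pi x')\equiv-\langle(g-1)y,y'\rangle\pmod{\mathbb Z}$. ∎

By (1) and (2), adding a twist $T_v$ at either end of $F$ gives the real quadratic space
$$\Lambda(F)_{\mathbb R}\perp\big(\mathbb R,\ (1+Q_g(v))c^2\big), \tag{3}$$
where $c$ is the new coordinate. Direct calculation also gives
$$\operatorname{tr}(gT_v)-2=(\operatorname{tr}g-2)(1+Q_g(v)). \tag{4}$$

## 3. Lower bounds

### Length six

Fix $m\ge1$. Since $\Delta u\Delta^{-1}=u^{-1}$, the product of $D_j$ is $u^{2j}\Delta$. Hence every $E_i=u^iE_0u^{-i}$ has product $u^{2m}\Delta^2$, with matrix $g_0=-U^{2m}$. Put $t=\operatorname{tr}U^m$. Then $g_0-1=-tU^m$, so
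$$(g_0-1)\mathbb Z^2=t\mathbb Z^2.$$

The form $q$ of each $D_j$ is $x_1^2+x_2^2+x_3^2-x_1x_2+x_2x_3$, which is positive definite. By (1), the rank four lattice $\Lambda_0=\Lambda(E_0)$ is positive definite. Write $(V_0,S_0,\chi_0)$ and $\pi_0$ for the data of $E_0$. Those of $E_i$ are $(V_0,S_0,U^i\chi_0)$ and $\pi_0$.

**Lemma 2.** *If $y$ is primitive and $U^ey\equiv y\pmod t$, then $m\mid e$.*

*Proof.* The exponents $e$ with $U^ey\equiv\pm y$ form a subgroup of $\mathbb Z$ containing $2m$. For such an exponent, $t$ divides $\det(U^e\mp1)=2\mp\operatorname{tr}U^e$. The traces of $U,U^2,U^3,\dots$ are $3,7,18,\dots$, so $0<|2\mp\operatorname{tr}U^e|<t$ for $0<e<m$. The subgroup is therefore $m\mathbb Z$ or $2m\mathbb Z$. ∎

*Proof of Theorem B(1).* If $E_i\sim E_j$, there is an automorphism $\theta$ of $(V_0,S_0)$ with $\chi_0\theta=U^{i-j}\chi_0$. Its restriction to the definite lattice $\Lambda_0$ has finite order. Every finite order in $GL_4(\mathbb Z)$ divides 120, so $\pi_0\theta^{120}=\pi_0$. Lemma 1 gives $U^{120(i-j)}\equiv1\pmod t$. By Lemma 2, $m\mid120(i-j)$, and hence $i=j$. ∎

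### Placing blocks far apart

**Lemma 3.** *Let $g,g'$ be hyperbolic with $\|g\|,\|g'\|=O(m)$, and let $4\le\mu\le e^{O(m)}$.*

*(a) There are conjugates $G,G'$ of $g,g'$ such that $(Q_G+Q_{G'})(Y)\ge\mu|Y|^2$ on $\mathbb R^2$, the product $GG'$ is hyperbolic, and $\|GG'\|=O(m)$.*

*(b) There is a primitive $v$ such that $Q_g(v)\ge\mu$, the product $gT_v$ is hyperbolic, and $\|gT_v\|=O(m)$.*

*Proof.* Conjugate so that $\pm g=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ is a positive word in $A,B^{-1}$ beginning with $B^{-1}$. Its entries are positive and at most $e^{O(m)}$, with $c\ge a$ and $d\ge b$. Do the same for $g'$.

Let $\phi$ be the golden ratio, $f=(\phi,1)$ and $\lambda=\phi^2$. Then $Uf=\lambda f$ and $UJf=\lambda^{-1}Jf$. Moreover,
$$\langle f,\pm gf\rangle=c\phi^2+(d-a)\phi-b\ge1.$$
Thus $Q_g(f)\ge e^{-O(m)}$, and likewise for $g'$.

(a) Put $G=U^{-\nu}gU^\nu$ and $G'=J^{-1}U^{-\nu}g'U^\nu J$. For $Y=xf+yJf$,
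$$Q_G(Y)+Q_{G'}(Y)\ge\lambda^{2\nu}\big(Q_g(f)x^2+Q_{g'}(f)y^2\big)-e^{O(m)}(x^2+y^2).$$
Computing the trace in the basis $f,Jf$ gives
$$|\operatorname{tr}GG'|\ge\lambda^{4\nu}\frac{|\langle f,gf\rangle\langle f,g'f\rangle|}{\langle f,Jf\rangle^2}-e^{O(m)}.$$
A sufficiently large $\nu=O(m)$ gives all the assertions.

(b) Take $v=U^\nu(1,0)$. The vector $(1,0)$ has nonzero $f$-component, so $Q_g(v)\ge\mu$ for some $\nu=O(m)$. Hyperbolicity follows from (4). ∎

*Proof of Theorem B(2).* Write $r=6k+l$ with $0\le l\le5$. The entries of $\chi_0$ have size at most $e^{O(m)}$. We can therefore choose $4\le\mu\le e^{O(m)}$ so that the vectors of $\Lambda_0$ with $q<\mu$ span $(\Lambda_0)_{\mathbb R}$.

Start with $E_0$. Append $k-1$ further copies of $E_0$ and then $l$ single twists. At each step apply Lemma 3, conjugating the part already built and the new part as it prescribes. This gives the case $\mathbf i=0$ of the family
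$$F_{\mathbf i}=(C_1E_{i_1}C_1^{-1},\dots,C_kE_{i_k}C_k^{-1},T_{v_1},\dots,T_{v_l}),\qquad 0\le i_j<m.$$
All members have the same product, which is hyperbolic with translation length $O(m)$. After a global conjugation, it is a word of length $O(m)$ in $\sigma_1,\sigma_2^{-1}$ times a power of $\Delta^2$. That power is $O(m)$ because the exponent sum is $r$. So the product has word length $O(m)$.

Let $K=\Lambda_0^{\oplus k}\subset\Lambda(F_0)$.

*Claim.* The lattice $\Lambda(F_0)$ is positive definite, and each of its vectors outside $K$ has squared distance at least $\mu$ from $K_{\mathbb R}$.

We argue by induction along the construction. When a block is appended, (1) and (2) give
$$q(x',x'')=q(\pi x')+q(\pi x'')+(Q_G+Q_{G'})(Y),\qquad Y=\chi x'=-\chi x''.$$
This form is positive definite. Adding a vector of $K_{\mathbb R}$ does not change $Y$, so the distance bound holds if $Y\ne0$. If $Y=0$, it follows from the induction hypothesis. When a twist is appended, use (3) in the same way. This proves the claim.

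For $x=(x_1,\dots,x_k,c)\in\Lambda(F_{\mathbf i})$, with $x_j\in V_0$ and $c\in\mathbb Z^l$, put $Y_j=C_jU^{i_j}\chi_0x_j$. The map $x\mapsto(Y,c)$ has kernel $K$ and image
$$\Pi=\Big\{(Y,c)\in\mathbb Z^{2k+l}:\sum Y_j+\sum c_av_a=0\Big\}.$$
By (1), (2) and the $U$-invariance of $Q_{g_0}$,
$$q(x)=\sum_jq(\pi_0x_j)+R(Y,c),$$
where the quadratic form $R$ does not depend on $\mathbf i$. By the claim, $(\Pi,R)$ is positive definite with minimum at least $\mu$. Thus
$$x\mapsto(\pi_0x_1,\dots,\pi_0x_k;\,Y,c)$$
identifies $\Lambda(F_{\mathbf i})$ with a lattice $\Lambda_{\mathbf i}$ in the fixed Euclidean space $K_{\mathbb R}\perp\Pi_{\mathbb R}$.

These $m^k$ subsets are distinct. Indeed, since $r\ge7$, for each $j$ some element of $\Pi$ has $Y_j$ primitive. If $\Lambda_{\mathbf i}=\Lambda_{\mathbf i'}$, take a common vector above that element. Lemma 1 gives
$$U^{-i_j}C_j^{-1}Y_j\equiv U^{-i'_j}C_j^{-1}Y_j\pmod t,$$
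so $i_j=i'_j$ by Lemma 2.

In each $\Lambda_{\mathbf i}$, the vectors with $q<\mu$ span exactly $K_{\mathbb R}$. Hence any isometry $\Lambda_{\mathbf i}\to\Lambda_{\mathbf i'}$ lies in $O(K)\times O(\Pi)$. This finite subgroup of $GL_{r-2}(\mathbb Z)$ injects modulo 3 by Minkowski's lemma, so it has order at most $3^{r^2}$. There are therefore at least $3^{-r^2}m^k$ isometry classes. ∎

Parts 1 and 2 of Theorem B give all the nontrivial lower bounds in Theorem A.

## 4. The upper bound

**Proposition 4.** *Let $g\in\Gamma$ have $n=\|g\|>150r^2$, and let $o$ be a vertex on its axis. There are a set $\mathcal A$ of $O(1)$ elements of $\Gamma$ and a set $\mathcal B$ of $O(n)$ pairs of involutions, all moving $o$ by $O(n)$, such that every factorization of $g$ of length $r$ is equivalent to one of the following:*

*(a) $(F_1,F_2)$, where both parts are nonempty and the product of $F_1$ lies in $\mathcal A$;*

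*(b) $(F_1,F_2,F_3)$, where the pair of products of $F_1,F_2$ lies in $\mathcal B$.*

We use the Fine–Wilf theorem in this form: a word of length at least $d+d'$ with periods $d,d'$ has period $\gcd(d,d')$.

### Step 1: chords and bands

Let $e_1,\dots,e_n$ be the darts of $[o,go]$. Let $w_x$ be the turn, left or right, from $e_x$ to $e_{x+1}$. A bar denotes the reversed dart or the opposite turn. Let $\varphi(i,j)$ be the unique element of $\Gamma$ taking $e_i$ to $\bar e_j$. It moves $o$ by at most $2n$, and it is neither $1$ nor $g$.

A factorization defines a homomorphism $\rho:\pi_1\Sigma\to\Gamma$, where $\Sigma$ is a disc with $r$ holes and a base point on its outer boundary. Hurwitz moves correspond to changes of geometric basis. Consequently, if simple positively oriented based loops bound disjoint subdiscs, their images under $\rho$, in a suitable order, are the products of initial consecutive blocks of an equivalent factorization.

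Choose a $\rho$-equivariant map $\widetilde\Sigma\to\mathcal T$ that takes the boundary lines homeomorphically to the corresponding axes, and the base point to $o$. It exists because $\mathcal T$ is contractible. Make it transverse to the midpoints of edges. Their preimage descends to a compact 1-manifold in $\Sigma$. This has one end on each hole and $n$ ends on the outer boundary, which we label $1,\dots,n$. So all but at most $r$ of these $n$ points are paired by disjoint *chords*.

For a chord $(i,j)$ with $i<j$, follow the boundary to $j$, cross the chord to $i$, and return along the boundary. This loop has monodromy $\varphi(i,j)$. Since $\varphi(i,j)\ne1,g$, there are holes on both sides of the chord. Thus $\varphi(i,j)$ is the product of a nonempty proper initial block of an equivalent factorization.

The chords cut the disc into regions, which form a tree. Each leaf region contains a hole, so at most $r-2$ regions meet three or more chords. A region with two chords, no hole and no base point lies between chords $(i,j)$ and $(i+1,j-1)$. Joining chords across such regions groups them into fewer than $2r$ *bands*.

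Each band has two *sides*, which are intervals of $\{1,\dots,n\}$. The element $\varphi(i,j)$ and the *offset* $s=i+j$ are constant along a band. For the turns within a side,
$$w_x=\bar w_{s-1-x}. \tag{5}$$
The sides and the unpaired points partition $\{1,\dots,n\}$ into at most $5r$ intervals.

The *period* of an interval $[i,j]$ will mean the least period of its word $w_i\cdots w_{j-1}$, taken to be 1 for the empty word. Let $p$ be the least integer such that $\{1,\dots,n\}$ has a partition into at most $5r$ intervals of period at most $p$. Fix such a partition, independently of the factorization, and call its intervals *pieces*. Steps 2 and 3 treat two complementary cases.

### Step 2: every piece of period exactly $p$ has at most $30rp$ points

Since $n>150r^2$, we have $p\ge2$. By minimality of $p$, some band has sides of period at least $p$. Take a minimal sub-band with this property, and let $z$ be the word of its first side.

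Then $p\le|z|<2p$. Indeed, deleting the first or the last letter of $z$ gives words with periods $d_1,d_2<p$. If $|z|\ge2p$, Fine–Wilf applied to their overlap would give $z$ the period $\gcd(d_1,d_2)$.

Each side of the sub-band either contains an end of a piece or lies in a piece of period $p$. In both cases it is within $O(p)$ of an end of a piece. Therefore its outermost chord $(i,j)$ lies in one of $O(1)$ fixed boxes, in each of which both coordinates vary by less than $p/10$.

We show that each box yields at most two elements $\varphi(i,j)$ as the factorization varies. We may assume $p>10$. Let $i_0$ be the largest first coordinate in the box, and let $c$ be the factor of $w$ of length $\lceil p/2\rceil$ starting at $i_0$. Every word $z$ arising from this box covers this occurrence of $c$. In particular, $\varphi(i,j)=\varphi(i_0,s-i_0)$ is determined by the offset $s$.

Suppose two offsets occur. By (5), the reversed and barred copy of $c$ occurs at two positions less than $p/5$ apart. So $c$ has a period $d<p/5$. The copies coming from all the offsets overlap in more than $d$ letters, and hence lie in a single maximal $d$-periodic factor $Z'$ of $w$. Let $Z$ be the maximal $d$-periodic factor containing our occurrence of $c$.

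Since $z$ does not have period $d$, it extends beyond one of the two ends of $Z$. By (5), the reflection $x\mapsto s-1-x$ takes that end to the opposite end of $Z'$. This leaves at most two values of $s$.

So in this case (a) holds with $O(1)$ possible products.

### Step 3: some piece $P_0$ of period $p$ has more than $30rp$ points

Subdivide the bands so that each side lies in one piece. There are now fewer than $7r$ bands. Call a band *long* if it has more than $2p$ chords. At most $29rp$ points lie outside the sides of long bands.

Form the graph whose vertices are the pieces and whose edges are the long bands, with loops allowed. Let $\mathcal G$ be the component of $P_0$. It has at least one edge. The *type* of the diagram consists of $\mathcal G$ and the order of its band sides within each piece. There are $O(1)$ types, and we fix one.

By Fine–Wilf, a side of a long band has the same period as the piece containing it. So every piece $P$ of $\mathcal G$ has period $p$, and extends to a unique line $\mathcal L_P\subset\mathcal T$ with $p$-periodic turns.

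If a band $b$ has its first side in $P$ and its second in $P'$, its element $\varphi_b$ maps $\mathcal L_P$ to $\mathcal L_{P'}$, reversing orientation. Thus $\varphi_b$ is determined by the offset $s_b$. Two possible values of $s_b$ differ by a period of the line, so **$s_b$ is determined modulo $p$**.

Let $\ell_b$ be the number of chords in $b$. Define linear maps $M$ and $N$, depending only on the type, as follows:

- $(M\ell)_P$ is the sum of the sizes of the sides of long bands in $P$.
- $(N\ell)_b$ is $\ell_b$ plus, for each of the two sides of $b$, the sum of the sizes of the sides of long bands preceding it in its piece.

Then
$$(M\ell)_P=|P|+O(p),\qquad s_b=\min P+\min P'+(N\ell)_b+O(p).$$
Hence the vector of offsets lies within $O(p)$ of a fixed affine space parallel to $N(\ker M)$. Its coordinates lie in $[0,2n]$ and are fixed modulo $p$. So the number of possible tuples $(\varphi_b)$ is
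$$O\big(n^{\dim N(\ker M)}\big). \tag{6}$$

Consider the union of the bands of $\mathcal G$ and the boundary arcs spanned by its pieces. Call the bounded components of its complement in the plane *faces*. A face is bounded alternately by chords and by arcs within pieces. No band occurs twice on a face, since each chord separates the disc. The face boundaries form a basis of $H_1(\mathcal G;\mathbb Z/2)$. Call a face even or odd according to its number of chords, and let $\omega$ be the number of odd faces.

*Claim.* $\dim N(\ker M)\le\max(\omega-1,0)$.

Given an even face, let $\xi$ take the values $\pm1$ alternately on its bands and 0 elsewhere. Each arc of the face joins consecutive sides with opposite values, so $M\xi=0$.

Now sum $\xi$ over the sides that precede a given side of $b$ in its piece. The sum is $-\xi_b$ if that side immediately follows an arc of the face, and 0 otherwise. For each band of the face, exactly one of its two sides follows such an arc. Hence $N\xi=0$.

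The vectors $\xi$ of the even faces are independent, as they are independent modulo 2. The map $M$ is the unsigned incidence matrix of a connected graph. Its rank is the number of vertices, reduced by one exactly when the graph is bipartite, that is, when $\omega=0$. So $\dim\ker M$ equals the number of faces if $\omega=0$, and is one less otherwise. The claim follows.

Let $P_1$ be the first piece of $\mathcal G$. For each face, choose a loop that follows the boundary to $P_1$, travels along $\mathcal G$ to the face, goes around it, and returns. These loops can be chosen, depending only on the type, to be simple and to bound disjoint subdiscs after a small perturbation.

Their monodromies are fixed words in the $\varphi_b$, so they move $o$ by $O(n)$. Each band crossing identifies two of our lines with reversed orientation. The monodromy of an odd face therefore reverses $\mathcal L_{P_1}$. It is an involution, because its square fixes a dart.

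There are now three cases.

- If $\omega\le1$, then (6) leaves $O(1)$ values for any $\varphi_b$. So (a) holds.
- If $\omega=2$, then (6) leaves $O(n)$ values for the pair of involutions of the odd faces. So (b) holds.
- If $\omega\ge3$, there are three consecutive blocks whose products reflect one line, with centres at integer positions $x,y,z$. Put $(d_1,d_2)=(y-x,z-y)$. Hurwitz moves of whole blocks replace this pair by $(d_1,d_2\pm d_1)$ or $(d_1\pm d_2,d_2)$. Euclid's algorithm makes one entry zero. Two adjacent blocks then have total product 1 and can be moved to the front. So (a) holds with product 1.

This proves Proposition 4. ∎

### Proof of Theorem A

Let $h_r(g)$ be the number of classes of factorizations of $g\in\Gamma$ of length $r$. It is invariant under conjugation, and it is finite by [O1, Corollary 2]. We prove by induction on $r$, starting from $h_0\le1$, that
$$h_r(g)=O\big((1+\|g\|)^{\lfloor r/6\rfloor}\big).$$

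The elements with $\|g\|\le150r^2$ form finitely many conjugacy classes, so assume $n=\|g\|>150r^2$. Alternative (a) contributes at most
$$\sum_{a\in\mathcal A}\ \sum_{0<j<r}h_j(a)\,h_{r-j}(a^{-1}g)=O\big(n^{\lfloor r/6\rfloor}\big).$$

In alternative (b), the products of $F_1$ and $F_2$ are involutions. Each of these blocks therefore has length at least 3 and, given its product, $O(1)$ possible classes. The block $F_3$ has length at most $r-6$. So (b) contributes $O(n\cdot n^{\lfloor r/6\rfloor-1})$, and it does not occur for $r\le5$.

This completes the induction. Since $\|g\|$ is at most the word length of the braid, the upper bounds follow, except for $H_6^w$.

For $r=6$, alternative (a) gives $O(1)$ classes. In (b) we have $g=ab$ with $a,b$ involutions, so $a$ reverses the axis of $g$. The stabilizer of that axis is then infinite dihedral. Its involutions form two classes under conjugation by its translations, and these commute with $g$. Hence (b) gives $O(1)$ weak classes. ∎

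## 5. Families with the same lattice

We prove Theorem B(3) by adding a twist that makes the lattices isometric but keeps the classes distinct.

### Orevkov's criterion

Put $\sigma_0=\sigma_1^{-1}\sigma_2\sigma_1$ and $\delta=\sigma_2\sigma_1$. Every braid has a unique normal form $X=W\delta^{-\kappa}$, where $W=x_1\cdots x_n$ is a positive word in $\sigma_0,\sigma_1,\sigma_2$ with no subword equal to $\delta$.

A *marking* is a set $I=\{i_1<\dots<i_r\}$ of positions whose deletion leaves a word equal to $\delta^\kappa$. It defines the following factorization of $X$:
$$F_I=(t_{i_r},\dots,t_{i_1}),\qquad t_i=(x_1\cdots x_{i-1})\,x_i\,(x_1\cdots x_{i-1})^{-1}.$$
This tuple is Hurwitz equivalent to the one used by Orevkov.

An *elementary move* transfers one mark between letters $x,y$ of a subword $xZy$. It is allowed when the product $Z'$ of the unmarked letters of $Z$ satisfies $xZ'=Z'y$, and either $Z'$ or $xZ'$ is a power of $\delta$.

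**Theorem (Orevkov [O2, Theorem 1, Remark 1, Lemma 7]).** *If $\kappa<0$, there is only one class. If $\kappa\ge0$, every class contains some $F_I$, and $F_I\sim F_{I'}$ if and only if $I,I'$ are connected by elementary moves. Elementary moves also preserve the class when the positive word $W$ is not in normal form.*

Let $o$ be the vertex of $\mathcal T$ fixed by $\delta$. Each $\sigma_i$ moves $o$ to a neighbour, so a positive word spells a path from $o$. The path backtracks exactly at the subwords equal to $\delta$. Thus the normal form spells the geodesic $[o,Xo]$, and $t_i$ is the twist whose oriented axis contains its $i$th dart.

### A cancellation lemma

**Lemma 5.** *Let $r\ge7$, and let $g$ be a hyperbolic braid of exponent sum $r-1$. There is a twist $\eta=T_v$ with $Q_g(v)<-1$ and the following property. If $F,F'$ are factorizations of $g$ with positive definite lattices, and $(\eta,F)$ is weakly equivalent to $(\eta,F')$, then $F\sim F'$.*

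*Proof.* **Choice of $\eta$.** The form $Q_g$ is indefinite, and its null directions are the ends of the axis of $g$. Choose a Farey edge cutting off a closed arc of directions on which $Q_g<0$.

Choose a geodesic $C$ of large length $L$ that meets the axis only at its initial vertex, crosses this Farey edge, and has the following property:

> (∗) No nontrivial element of $\Gamma$ maps a subsegment of $C$ with at least $L/(6r)$ darts into $C$.

To obtain $C$, choose the turns beyond the Farey edge independently at random. A failure of (∗) requires one of $O(L^2)$ coincidences between turn words, each of probability exponentially small in $L$. After a global conjugation, assume that $C$ starts at $o$.

Let $\eta=T_v$ be the twist whose axis contains the last vertex of $C$ but not its last edge. The direction of $v$ lies in the chosen arc, and $|v|\to\infty$ as $L\to\infty$. So $Q_g(v)<-1$ for large $L$. We also take $L>6r\|g\|$.

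Put $X=\eta g$. The geodesic $[o,Xo]$ lies on the axis of $X$ and consists of four segments:
$$C,\qquad e_{L+1},\qquad \eta\bar C,\qquad \eta[o,go].$$
Here $e_{L+1}$ is the only dart of $[o,\eta o]$ on the axis of $\eta$.

**Weak equivalence implies equivalence.** Suppose $X$ is a proper power in $\Gamma$. A root then shifts its axis by at most $L+(\|g\|+1)/2$, and so takes the first half of $C$ into $[o,\eta o]$. It takes a subsegment of length at least $L/5$ into $C$ or into $\eta C$. By (∗), the root is $1$ or $\eta$, which is impossible because $g$ is hyperbolic.

Hence the centralizer of $X$ in $\Gamma$ is $\langle X\rangle$. Conjugation by the product is realized by Hurwitz moves. So weakly equivalent factorizations of $X$ are equivalent.

**A mark that cannot move.** We may assume that $g$ has more than one class, so its normal form has $\kappa\ge0$. The same then holds for $X$. We claim that every marking $I$ for $X$ with $F_I\sim(\eta,F)$ contains $L+1$.

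The unmarked letters spell a closed path in $\mathcal T$, so they cancel in noncrossing pairs. For such a pair $(i,j)$, let $\varphi$ be the product, in decreasing order, of the twists $t_a$ with $a\in I$ and $i<a<j$. Multiplying $x_1\cdots x_{j-1}$ or $x_1\cdots x_j$ on the left by $\varphi^{-1}$ deletes these marked letters. It follows that $\varphi e_i=\bar e_j$.

The pairs thus form a chord system as in Step 1 of Section 4, with a hole next to each mark. Subdivide its bands at the junctions of the four segments. The sides and marks then form at most $5r+6\le6r$ intervals. So some side in $C$ has at least $L/(6r)$ darts. Since $L/(6r)>\|g\|$, the other side lies in $C$ or in $\eta C$. By (∗), the element $\varphi\ne1$ of this band equals $\eta$, and the other side lies in $\eta C$.

If the band encloses just one mark, its dart lies on the axis of $\eta$, so that mark is $L+1$.

Otherwise the enclosed marks form a block with product $\eta\Delta^{2d}$ in $B_3$, where $d\ge1$. Move this block to the front. Its product is conjugate to a positive braid, so it has a single class [O1, Corollary 3]. As $\Delta^2$ is central, the block is equivalent to one beginning with $(\eta,T_y)$, for any primitive $y$. Choose $y$ with $Q_g(y)>1$.

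We obtain $(\eta,F)\sim(\eta,F'')$, where $F''$ is a factorization of $g$ beginning with $T_y$. Comparing signatures in (3) shows that $\Lambda(F'')$ is positive definite. Then (2) gives $1=q(\varepsilon_1)\ge Q_g(y)$, a contradiction. This proves the claim.

**Cancellation.** Represent the classes of $F$ and $F'$ by markings for $g$. Place these on the last segment $\eta[o,go]$ and also mark $L+1$. The resulting markings represent the classes of $(\eta,F)$ and $(\eta,F')$, so they are connected by elementary moves.

By the claim, none of these moves involves position $L+1$. Delete that letter throughout. This gives a sequence of elementary moves on a positive word representing $g$, from the class of $F$ to the class of $F'$. Hence $F\sim F'$. ∎

### Proof of Theorem B(3)

Since $r-1\ge6$, Section 3 provides $2N$ pairwise inequivalent factorizations $F$ of length $r-1$ of one hyperbolic braid $g$. They have monodromy group $B_3$ and positive definite lattices. By Lemma 5, the factorizations $(\eta,F)$ are pairwise weakly inequivalent.

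By (3), their lattices have signature $(r-3,1)$ and rank at least five. By (4), $\operatorname{tr}(\eta g)\ne2$. Lemma 1 therefore shows that they have the same discriminant bilinear form, on a group with at most two generators.

An indefinite nondegenerate integral lattice whose rank exceeds the number of generators of its discriminant group by at least three is determined by its parity, signature and discriminant bilinear form [N, §§1.11, 1.13, 1.16]. At least $N$ of our lattices have the same parity, and these are isometric. ∎
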